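\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\creg}{creg}
\DeclareMathOperator{\rank}{rank}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathbf m}

\begin{document}
\title{Crystallization by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the crystallization theorem of Caviglia and Varbaro, for graded modules and weight orders over any field. It rests on an equality of Hilbert functions which follows from the rank--nullity formula. From the same equality we derive their theorem on the syzygies of a module that shares a total Betti number with a componentwise linear initial module.
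\end{abstract}
\maketitle

\section{Introduction}

Green's Crystallization Principle \cite[Prop.~2.28]{G} concerns a homogeneous ideal generated in degrees at most $a$, in characteristic zero. It says that if the generic initial ideal needs no generator of degree $a+1$, then it needs none of higher degree. Caviglia and Varbaro \cite{CV} extended it to modules, weight orders and arbitrary fields, by means of an invariant that measures the failure of componentwise linearity.

Let $A=K[X_1,\dots,X_n]$ be a standard graded polynomial ring over a field, and let $\mm=(X_1,\dots,X_n)$. All modules in this paper are finitely generated and graded. For a module $M$, we write $M_{\lr a}$ for the submodule generated by $M_a$, and we put $M_{\geq a}=\bigoplus_{d\geq a}M_d$.

\begin{definition}[\cite{HH}, \cite{CV}]
The \emph{componentwise regularity} of $M$ is
\[
\creg(M)=\sup\{\reg(M_{\lr a})-a : a\in\mathbb Z\},
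\]
where $\reg$ denotes Castelnuovo--Mumford regularity and $\reg(0)=-\infty$. The module $M$ is \emph{componentwise linear} if $\reg(M_{\lr a})\leq a$ for all $a$.
\end{definition}

Our purpose is to simplify the proof of the crystallization theorem \cite[Thm.~5.2]{CV}, which is Theorem \ref{Cr} below. For monomial orders the usual argument reduces S-pairs by the division algorithm; see \cite[Sec.~2]{CS}. For weights, the proof in \cite{CV} passes to a flat family over $K[t]$, strengthens a lifting lemma of \cite{BE}, builds on it a version of Buchberger's algorithm, and then analyzes $K[t]$-torsion degree by degree. That algorithm is developed further in \cite{CD}. One could instead use the Buchberger criterion for general gradings in \cite[Sec.~3]{Ra}, whose proof requires a reduction procedure and an induction that lowers the weight of a representation.

We need neither a family nor a reduction procedure. Given homogeneous elements of a free module, one quotient module measures their failure to be a Gr\"obner basis, and a second measures the failure of the syzygies of their initial forms to lift. By rank--nullity, the two have the same Hilbert function (Lemma \ref{COUNT}). In the situation of the theorem, the first vanishes up to a certain degree and the second is generated up to that degree. Hence both are zero.

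We then prove the other main result of Caviglia and Varbaro, \cite[Thm.~5.7]{CV}, as Theorem \ref{SYZ}. We keep their idea of passing to syzygies in order to reduce to the case of $\beta_0$. However, Lemma \ref{COUNT} and one short exact sequence replace their use of resolutions over $A[t]$, of consecutive cancellations \cite{P}, and of the linearity defect \cite{R}. Apart from the textbook facts recalled in Section 2, all proofs are self-contained.

\section{Initial modules and syzygies}

Fix integer weights for the variables. A \emph{weighted free module} is a free module $F$ with a homogeneous basis, each element of which is assigned an integer weight. The weight of a monomial of $F$ is the sum of the weights of its factors. For $0\neq f\in F$, the \emph{weight} of $f$ is the largest weight of its terms, and $\ini(f)$ is the sum of the terms attaining it; we set $\ini(0)=0$. For a submodule $M\subseteq F$, the $K$-span of the $\ini(f)$ with $f\in M$ is stable under multiplication by the variables. It is the \emph{initial module} $\ini(M)$, denoted $\ini_{(\omega,\epsilon)}(M)$ in \cite{CV}. The following is well known.

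\begin{proposition}\label{HF}
The module $\ini(M)$ is graded, $\ini(M)_d$ is spanned by the initial forms of the elements of $M_d$, and $\dim_K\ini(M)_d=\dim_K M_d$.
\end{proposition}

\begin{proof}
The first two claims hold because $\ini(f)$ is the sum of the initial forms of some of the homogeneous components of $f$. Filter $M_d$ by the subspaces of elements of weight at most $w$. Taking the terms of weight $w$ identifies the $w$th successive quotient with the weight $w$ part of $\ini(M)_d$. Now sum over $w$.
\end{proof}

We index syzygies as in \cite{CV}. Thus $\Omega_0(M)$ is the kernel of a minimal free cover of $M$, $\Omega_j(M)=\Omega_0(\Omega_{j-1}(M))$ for $j>0$, and $\Omega_j(M)=M$ for $j<0$. Graded and total Betti numbers are denoted by $\beta_{ij}$ and $\beta_i$. We use two standard facts; see \cite[Thm.~20.2, Cor.~20.19]{E}.

\begin{enumerate}
\item[(a)] Every graded free resolution of $M$ is the direct sum of the minimal one and a trivial complex. In particular, if $P$ is free, the kernel of a surjection $P\to M$ is isomorphic to $\Omega_0(M)\oplus Q$, with $Q$ free of rank $\rank P-\beta_0(M)$.
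\item[(b)] If $0\to L'\to L\to L''\to 0$ is exact, then $\reg(L')\leq\max\{\reg(L),\reg(L'')+1\}$. The regularity of a module of finite length is its top degree. Consequently $\reg(L_{\geq b})\leq\max\{\reg(L),b\}$.
\end{enumerate}

Neither fact is needed for Theorem \ref{Cr}.

\section{A counting lemma}

Let $f_1,\dots,f_s$ be non-zero homogeneous elements of a weighted free module $F$. Let $P$ be the weighted free module with basis $e_1,\dots,e_s$, where $e_k$ has the degree and the weight of $f_k$. Define
\[
\varphi,\psi\colon P\longrightarrow F,\qquad \varphi(e_k)=f_k,\qquad \psi(e_k)=\ini(f_k).
\]

\begin{lemma}[Counting]\label{COUNT}
We have $\im\psi\subseteq\ini(\im\varphi)$ and $\ini(\ker\varphi)\subseteq\ker\psi$, and the quotients
\[
\ini(\im\varphi)/\im\psi\qquad\text{and}\qquad \ker\psi/\ini(\ker\varphi)
\]
have the same Hilbert function.
\end{lemma}

\begin{proof}
The first inclusion is clear. If $u\in P$ has weight $w$, the terms of weight $w$ in $\varphi(u)$ add up to $\psi(\ini(u))$; this gives the second. By rank--nullity and Proposition \ref{HF}, for every $d$,
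\[
\dim\ini(\im\varphi)_d+\dim\ini(\ker\varphi)_d=\dim P_d=\dim(\im\psi)_d+\dim(\ker\psi)_d.\qedhere
\]
\end{proof}

\begin{remark}
In particular one quotient is zero exactly when the other is. This consequence is the classical characterization of Gr\"obner bases by the lifting of syzygies; see \cite{Ro} and \cite[Sec.~3]{Ra} for general versions. The idea that Hilbert functions can take the place of reductions underlies Traverso's algorithm \cite{T}.
\end{remark}

In the two corollaries, $M$ is a submodule of $F$ and $N=\ini(M)$. They play the roles of \cite[Cor.~4.4]{CV} and \cite[Rem.~2.2]{CV}, respectively.

\begin{corollary}\label{DEG}
Suppose that $\Omega_0(N_{\lr a})$ is generated in degrees at most $d$. If the inclusion $N_{\lr a}\subseteq\ini(M_{\lr a})$ is an equality in degrees at most $d$, then it is an equality.
\end{corollary}

\begin{proof}
Choose $f_1,\dots,f_s\in M_a$ whose initial forms are a basis of $N_a$. Then $\im\psi=N_{\lr a}$ and $\ker\psi=\Omega_0(N_{\lr a})$. Since $\ini(\im\varphi)_a=N_a$, Proposition \ref{HF} shows that the $f_k$ span $M_a$, so $\im\varphi=M_{\lr a}$. By Lemma \ref{COUNT}, the module $\ker\psi/\ini(\ker\varphi)$ vanishes in degrees at most $d$. It is also generated in those degrees, so it is zero. By the lemma again, $\ini(M_{\lr a})/N_{\lr a}=0$.
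\end{proof}

\begin{corollary}\label{STEP}
There are a weighted free module $P$, a minimal cover $\psi\colon P\to N$ and a surjection $\varphi\colon P\to M$ whose kernel $U$ satisfies
\[
\ini(U)=\ker\psi=\Omega_0(N)\qquad\text{and}\qquad U\cong\Omega_0(M)\oplus Q,
\]
with $Q$ free of rank $\beta_0(N)-\beta_0(M)$. Moreover $\beta_{ij}(M)\leq\beta_{ij}(N)$ for all $i,j$.
\end{corollary}

\begin{proof}
Choose homogeneous $f_1,\dots,f_s\in M$ whose initial forms minimally generate $N$. Then $\ini(\im\varphi)=N=\im\psi$. Hence $\im\varphi=M$ by Proposition \ref{HF}, and $\ini(U)=\ker\psi$ by Lemma \ref{COUNT}. The decomposition of $U$ comes from (a). Repeating the construction with $U\subseteq P$, and so on, resolves $M$ by the free modules of the minimal resolution of $N$. The inequalities follow by (a).
\end{proof}

\section{Componentwise regularity}

Throughout this section $F$ is a weighted free module.

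\begin{theorem}[Crystallization, {\cite[Thm.~5.2]{CV}}]\label{Cr}
Let $M\subseteq F$ be generated in degrees at most $a$, and put $N=\ini(M)$. If $\beta_{0j}(N)=0$ for $a+1\leq j\leq a+1+\creg(N)$, then $N$ is generated in degrees at most $a$.
\end{theorem}

\begin{proof}
We may assume $M\neq0$. Put $d=a+1+\creg(N)$. Since $M_{\lr a}=M_{\geq a}$, we have $\ini(M_{\lr a})=N_{\geq a}$, and by hypothesis this agrees with $N_{\lr a}$ in degrees at most $d$. Since $\reg(N_{\lr a})\leq d-1$, the module $\Omega_0(N_{\lr a})$ is generated in degrees at most $d$. Corollary \ref{DEG} gives $N_{\geq a}=N_{\lr a}$.
\end{proof}

We turn to componentwise linear initial modules. That syzygies inherit componentwise linearity is a consequence of R\"omer's theorem \cite[Thm.~3.2.8]{R}; here is a direct argument.

\begin{lemma}\label{HER}
If $L$ is componentwise linear, then so is $\Omega_0(L)$.
\end{lemma}

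\begin{proof}
Let $P\to L$ be a minimal cover with kernel $Z$. Fix $a$, and let $W$ be the kernel of the induced surjection $P_{\lr a}\to L_{\lr a}$. The module $P_{\lr a}$ is the truncation at $a$ of a free module generated in degrees at most $a$. So (b) gives, in turn,
\[
\reg(P_{\lr a})\leq a,\qquad \reg(W)\leq a+1,\qquad \reg(W_{\geq a+1})\leq a+1.
\]
In particular $W_{\geq a+1}$ is generated by $W_{a+1}$. By minimality $Z_{a+1}\subseteq A_1P_a$, so $W_{a+1}=Z_{a+1}$. Therefore $Z_{\lr{a+1}}=W_{\geq a+1}$, which has regularity at most $a+1$.
\end{proof}

\begin{proposition}[{\cite[Thm.~5.4]{CV}}]\label{B0}
Let $M\subseteq F$, and suppose that $N=\ini(M)$ is componentwise linear and that $\beta_0(M)=\beta_0(N)$. Then $\ini(M_{\lr a})=N_{\lr a}$ for all $a$, and $M$ is componentwise linear.
\end{proposition}

\begin{proof}
The inequalities of Corollary \ref{STEP} force $\beta_{0j}(M)=\beta_{0j}(N)$ for all $j$. Every module $L$ satisfies
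\begin{equation}\label{gens}
\beta_{0,a+1}(L)=\dim L_{a+1}-\dim (L_{\lr a})_{a+1}.
\end{equation}
Hence $M_{\lr a}$ and $N_{\lr a}$ have the same dimension in degree $a+1$, as they do in lower degrees. Corollary \ref{DEG} with $d=a+1$ gives $\ini(M_{\lr a})=N_{\lr a}$. Then Corollary \ref{STEP} gives $\reg(M_{\lr a})\leq\reg(N_{\lr a})\leq a$.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.7]{CV}}]\label{SYZ}
Let $M\subseteq F$, and suppose that $N=\ini(M)$ is componentwise linear and that $\beta_i(M)=\beta_i(N)$ for some $i\geq0$. Then $\Omega_j(M)$ is componentwise linear for every $j\geq i-2$.
\end{theorem}

\begin{proof}
By Lemma \ref{HER} it suffices to treat $j=i-2$. We use induction on $i$, the case $i=0$ being Proposition \ref{B0}. Take $U$ and $Q$ as in Corollary \ref{STEP}.

If $i=1$, then
\[
\beta_1(M)+\rank Q=\beta_0(U)\leq\beta_0(\ini(U))=\beta_1(N).
\]
So $Q=0$, that is, $\beta_0(M)=\beta_0(N)$, and Proposition \ref{B0} applies again.

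If $i\geq2$, then $\beta_{i-1}(U)=\beta_i(M)=\beta_i(N)=\beta_{i-1}(\ini(U))$. Moreover $\ini(U)=\Omega_0(N)$ is componentwise linear by Lemma \ref{HER}. By induction $\Omega_{i-3}(U)$ is componentwise linear, and hence so is its direct summand $\Omega_{i-2}(M)$.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{SYZ} one also has $\beta_j(M)=\beta_j(N)$ for all $j\geq i$. For ideals this rigidity goes back to \cite{CHH}; for modules it is stated without proof in \cite[Rem.~5.8]{CV}. It follows quickly from the arguments above. It is enough to show that $\beta_{i+1}(M)=\beta_{i+1}(N)$, and we use induction on $i$.

If $i=0$, both maps in Corollary \ref{STEP} are minimal covers of componentwise linear modules. The proof of Lemma \ref{HER} then gives exact sequences
\[
0\longrightarrow Z_{\lr{a+1}}\longrightarrow\mm P_{\lr a}\longrightarrow\mm L_{\lr a}\longrightarrow0
\]
for $(L,Z)=(M,U)$ and for $(L,Z)=(N,\ini(U))$. By Proposition \ref{B0}, the two right-hand terms have the same Hilbert function, so the two left-hand terms do as well. Since this holds for all $a$, formula \eqref{gens} gives $\beta_0(U)=\beta_0(\ini(U))$, that is, $\beta_1(M)=\beta_1(N)$.

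If $i\geq1$, the proof of Theorem \ref{SYZ} shows that $\beta_{i-1}(U)=\beta_{i-1}(\ini(U))$. By induction, $\beta_{i+1}(M)=\beta_i(U)=\beta_i(\ini(U))=\beta_{i+1}(N)$.
\end{remark}

\end{document}
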